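\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\config}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Conf}{Conf}
\DeclareRobustCommand{\stirling}{\genfrac[]{0pt}{}}

\begin{document}

\title{Persistent homology of hard spheres in a box}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the homology of the configuration space of $n$ hard spheres in a $d$-dimensional cube of side $L$ changes with $L$. Call a class essential if it survives in the configuration space of points. We show that essential homology in degree $(d-1)(n-m)$ first appears at $L\asymp n/m^{1-1/d}$, uniformly in $n$ and $m$.

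We then prove that the essential Betti numbers have a thermodynamic limit, with gas, liquid, and solid regimes. We locate both phase boundaries up to constant factors and show that the limit is not an analytic function of the density.

Finally, we show that in the plane every inessential class, of any degree, dies once the side has grown from $L$ to $L^{1+o(1)}$. Together these results determine the whole persistence barcode of hard disks in a square, up to a factor $L^{o(1)}$ in the side length.
\end{abstract}

\section{Introduction}

For $d\ge2$ and real $L\ge1$, let
\[
\config(n,L)=\{(x_1,\dots,x_n)\in([0,L]^d)^n : |x_i-x_j|\ge1\text{ for all }i\ne j\}.
\]
This is the configuration space of $n$ labeled balls of unit diameter in a cube of side $L+1$. It increases with $L$, and for $L\ge n$ its inclusion into the space $\Conf(n)$ of $n$ distinct points in $\R^d$ is a homotopy equivalence \cite{BBK}. Homology is taken over an arbitrary field $\F$. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if both $f\lesssim g$ and $g\lesssim f$. Unless we say otherwise, these constants and the positive constants $c,C$ depend only on $d$.

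The homology of $\Conf(n)$ lies in the degrees $j=(d-1)(n-m)$ with $1\le m\le n$. In this degree it has a basis of products of wheels $W_\sigma$, one for each permutation $\sigma$ with $m$ cycles (see Section~\ref{sec:defs}). We call a class \emph{essential} at $L$ if it is in the image of
\[
H_j[\config(n,L)]\longrightarrow H_j[\Conf(n)],
\]
and we write $e(n,m,L)$ for the dimension of the image. In the language of persistent homology, $e(n,m,L)$ counts the infinite bars born by time $L$. The first theorem says when they are born. If the cycles of $\sigma$ have lengths $k_1\ge\dots\ge k_m$, put
\[
\|\sigma\|=\max_i\, i^{1/d}k_i .
\]

\begin{theorem}[Birth of the infinite bars]\label{thm:birth}
\noindent
\begin{enumerate}
\item If $L\ge 8n/m^{1-1/d}$ then $e(n,m,L)>0$. If $L<cn/m^{1-1/d}$ then $e(n,m,L)=0$.
\item If $L\ge4(\sum k_i^d)^{1/d}$ then $W_\sigma$ is essential. If $L<c\|\sigma\|$ then $W_\sigma$ has coefficient zero in every essential class.
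\item If $d=2$ and $L\ge C\|\sigma\|$, then some essential class has a nonzero coefficient on some $W_\tau$, where $\tau$ has the same cycles as $\sigma$ when these are regarded as sets.
\end{enumerate}
\end{theorem}

Part (1) runs from the scale $L\asymp n$ of a single row of balls, at $m=1$, to the packing scale $L\asymp n^{1/d}$, at $m=n$. Since $\sum k_i^d\le(1+\log m)\|\sigma\|^d$, the two bounds in (2) differ by a factor $O((1+\log m)^{1/d})$. Part (3) shows that in the plane it is $\|\sigma\|$, rather than the total area of the wheels, that decides when a cycle type first appears.

Hard spheres in a box are a basic model of matter, and Diaconis \cite{Diaconis} asked what can be said about the Betti numbers of these spaces. Baryshnikov, Bubenik, and Kahle \cite{BBK} found the first change of topology as the box shrinks. Alpert \cite{Alpert} posed the problem of deciding which cohomology classes of $\Conf(n)$ survive restriction to hard disks.

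Most later progress concerns two simpler models. For disks in an infinite strip, Alpert, Kahle, and MacPherson \cite{AKM} introduced homological solid, liquid, and gas regimes and found their boundaries. Alpert and Manin \cite{AM} computed the persistent homology of that model and showed that a finite bar born at width $w$ dies by width $2w$. For hard squares in a $p\times q$ rectangle, Alpert, Bauer, Kahle, MacPherson, and Spendlove \cite{ABKMS} proved vanishing theorems and conjectured that homology in degree $j$ requires $j\le n-8n^2/(9pq)$. Theorem~\ref{thm:birth} gives a bound of this form for essential classes on square boards. Gonz\'alez, Kahle, and Wawrykow \cite{GKW} gave conditions for hard squares to have the homology of points, in degrees below the side length.

For statistical mechanics the relevant range is the thermodynamic limit, in which both $n$ and the degree are proportional to the volume. We say that a sequence of triples $(n,m,L)$ \emph{tends to} $(\rho,\mu)$ if
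\[
n\to\infty,\qquad n/L^d\to\rho,\qquad m/n\to\mu .
\]
We compare $e(n,m,L)$ with the Stirling number $\stirling{n}{m}$, which is the corresponding Betti number of $\Conf(n)$.

\begin{theorem}[The phase portrait in the thermodynamic limit]\label{thm:phases}
For each $0<\mu<1$ there are densities $0<\rho_g(\mu)\le\rho_s(\mu)$ and a continuous nonincreasing real function $f(\cdot,\mu)$ on $(0,\rho_s)$ such that, if $0<\rho<\rho_s$, then
\[
\frac1n\log\left(e(n,m,L)\Big/\stirling{n}{m}\right)\longrightarrow f(\rho,\mu)
\]
along every sequence tending to $(\rho,\mu)$. There are three regimes.
\begin{enumerate}
\item (Gas regime.) If $\rho<\rho_g$ then $f(\rho,\mu)=0$.
\item (Liquid regime.) If $\rho_g<\rho<\rho_s$ then $-\infty<f(\rho,\mu)<0$.
\item (Solid regime.) If $\rho>\rho_s$ then $e(n,m,L)=0$ for all but finitely many terms of any sequence tending to $(\rho,\mu)$.
\end{enumerate}
Uniformly in $\mu$, we have
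\[
\rho_g\asymp\left(\frac{\mu}{\log(1+1/\mu)}\right)^{d-1}
\qquad\text{and}\qquad
\rho_s\asymp\mu^{d-1}.
\]
In particular, for small $\mu$ all three regimes occur, and $f$ is not analytic at $\rho_g$.
\end{theorem}

We borrow the names of the regimes from \cite{AKM}, but apply them to essential homology and at exponential scale. The space $\config(n,L)$ can also have inessential classes, such as those created by a row of disks spanning the box \cite{BBK}. In the plane, all such classes are short-lived.

\begin{theorem}[Finite bars are short]\label{thm:short}
Let $d=2$. For every $\eps>0$ there is a constant $C_\eps$ with the following property. For all $n$, $j$, $L$ and all $L'\ge C_\eps L^{1+\eps}$, every class in $H_j[\config(n,L)]$ that vanishes in $\Conf(n)$ already vanishes in $\config(n,L')$.
\end{theorem}

Thus for $j<n$ and such $L'$, the map $H_j[\config(n,L)]\to H_j[\config(n,L')]$ has rank exactly $e(n,n-j,L)$. By Theorem~\ref{thm:birth}, it is zero when $j>n-cn^2/L^2$ and nonzero when $0\le j\le n-Cn^2/L^2-Cn/L$. Up to a factor $L^{o(1)}$ in the side length, the barcode of hard disks in a square therefore consists of one infinite bar for each permutation $\sigma$, born at $\|\sigma\|$.

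\medskip

Section~\ref{sec:defs} recalls the homology of $\Conf(n)$. Section~\ref{sec:lower} constructs cycles, and Section~\ref{sec:upper} proves the matching obstruction and completes Theorem~\ref{thm:birth}. Section~\ref{sec:phases} proves Theorem~\ref{thm:phases}. Section~\ref{sec:short}, which is independent of Sections~\ref{sec:lower}--\ref{sec:phases}, proves Theorem~\ref{thm:short}. Section~\ref{sec:comments} discusses extensions and what remains open.

\section{Definitions and notation}\label{sec:defs}

For $i\ne j$, let $u_{ij}\colon\Conf(n)\to S^{d-1}$ be the direction of $x_j-x_i$, and let $\omega_{ij}$ be the pullback of the top class of the sphere. We write each cycle $(a_1\,a_2\,\dots\,a_k)$ of a permutation with its least element first.

\begin{definition}
Let $\sigma$ be a permutation of $\{1,\dots,n\}$ with $m$ cycles. The map
\[
u_\sigma\colon\Conf(n)\to(S^{d-1})^{n-m}
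\]
lists the directions $u_{a_1a_2},\dots,u_{a_{k-1}a_k}$ for every cycle of $\sigma$. We write $\omega_\sigma$ for the pullback of the top class under $u_\sigma$.
\end{definition}

\begin{definition}
The \emph{wheel} on $(a_1\,\dots\,a_k)$ is a family of configurations of $k$ unit-diameter balls inside a ball of diameter $k$, parametrized by $(S^{d-1})^{k-1}$. For $k=1$ it is a single ball. For $k>1$, the last parameter chooses a directed diameter. Along it we place a ball of diameter $k-1$, containing the wheel on $(a_1\,\dots\,a_{k-1})$, followed by the ball labeled $a_k$. The class $W_\sigma$ is the product of the wheels on the cycles of $\sigma$, placed in disjoint balls.
\end{definition}

We use the following standard facts, which go back to Arnold and F.~Cohen; see \cite{Sinha}. Up to signs, the classes $W_\sigma$ and $\omega_\sigma$ are dual bases of the homology and cohomology of $\Conf(n)$. The class $W_\sigma$ does not depend on where the disjoint balls are placed. The product of the classes $\omega_{ij}$ over the edges of a forest on $\{1,\dots,n\}$ is a linear combination of classes $\omega_\tau$ whose cycles are the vertex sets of the components of the forest.

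In particular, $W_\sigma$ has a nonzero coefficient in some essential class if and only if $\omega_\sigma$ restricts nontrivially to $\config(n,L)$.

\section{Lower bounds}\label{sec:lower}

The first construction puts wheels side by side, as in \cite{Alpert,AKM,ABKMS}.

\begin{lemma}\label{lem:pack}
If $\sum k_i^d\le(L/4)^d$, then $W_\sigma$ is essential.
\end{lemma}

\begin{proof}
Round each $k_i$ up to a power of $2$, and take cubes with these sides. Their total volume is at most $(L/2)^d$. The largest power of $2$ not exceeding $L$ is greater than $L/2$, so the cubes can be placed as disjoint dyadic subcubes of $[0,L]^d$, largest first. Put one wheel in each.
\end{proof}

In the plane we can do better, because small wheels can ride in the empty parts of large ones.

\begin{lemma}\label{lem:ride}
If $d=2$ and $L\ge C\|\sigma\|$, then $\omega_\tau$ restricts nontrivially to $\config(n,L)$ for some $\tau$ with the same cycles as $\sigma$, regarded as sets.
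\end{lemma}

\begin{proof}
A \emph{nest} of size $k$ is a family of closed disks, defined recursively. It has an outer disk of diameter $k$. If $k>1$, it also contains two nests of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$, placed along a diameter. Their outer disks are the \emph{children} of the disk of diameter $k$. A nest of size $k$ has $k$ disks of diameter $1$ and $k-1$ larger disks.

We place nests of sizes $k_1,k_2,\dots$ in $[0,L]^2$, in this order, so that each new outer disk misses the boundary circles of all earlier disks. Suppose that the next size is $\ell=k_i$. Its center must be more than $\ell/2$ from those circles. We estimate the area excluded by an earlier nest of size $k\ge\ell$.

The disks of diameter greater than $\ell$ lie in at most $1+\log_2(k/\ell)$ generations, and the diameters in each generation sum to at most $k$. A circle of diameter $q>\ell$ excludes area $\pi q\ell$. All other disks lie in maximal disks of diameter at most $\ell$. These have diameter at least $\ell/2$, so there are at most $2k/\ell$ of them, and each excludes area at most $\pi\ell^2$ together with its contents. The excluded area is therefore at most
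\[
\pi k\ell\,(3+\log_2(k/\ell))\lesssim k^{3/2}\ell^{1/2}.
\]
Summing over the earlier nests gives
\[
\sum_{j<i}k_j^{3/2}k_i^{1/2}\le\|\sigma\|^2\,i^{-1/4}\sum_{j<i}j^{-3/4}\le4\|\sigma\|^2 .
\]
The possible centers fill a square of side $L-\ell\ge L/2$. So if $C$ is large, the next nest can be placed.

Any two of the resulting disks are nested or have disjoint interiors. No disk contains a disk of an earlier nest, and no disk of diameter $1$ contains another disk. Label the disks of diameter $1$ in the $i$th nest by the elements of the $i$th cycle.

Assign an angle $\theta_D$ to each of the $n-m$ larger disks $D$. Working from the innermost disks outward, rotate everything inside $D$ about its center through $\theta_D$. This defines a map from the torus $T^{n-m}$ to $\config(n,L)$.

For each such $D$, choose one label from each of its children, taking both labels from the nest of $D$. Call them $a$ and $b$. Rotations strictly inside $D$ keep $x_a$ and $x_b$ in their respective children, so they contribute no winding to $x_b-x_a$. Rotations of disks containing $D$ turn this vector rigidly. Thus $\omega_{ab}$ pulls back to $\sum_{D'\supseteq D}[d\theta_{D'}/2\pi]$. This system is unitriangular, so the product of the chosen classes $\omega_{ab}$ evaluates to $\pm1$ on the torus. The chosen edges form a spanning tree on each cycle of $\sigma$, and the lemma follows from Section~\ref{sec:defs}.
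\end{proof}

\section{Upper bounds}\label{sec:upper}

If $\omega_\sigma$ restricts nontrivially, there is a configuration in which the balls of each cycle are collinear. Parallel lines pack efficiently, so this alone gives little. However, the lines may be replaced by their images under a deformation of $\R^d$. We bend them all onto a sparse grid, where they must compete for room. This is an adaptation of the bend-and-cancel construction of Gromov and Guth \cite{Guth}.

\begin{lemma}\label{lem:bend}
If $\omega_\sigma$ restricts nontrivially to $\config(n,L)$, then $\|\sigma\|\lesssim L$.
\end{lemma}

\begin{proof}
Fix an integer $h\ge2$. Call a real number \emph{near} if it is within $1/2$ of $h\Z$, and \emph{far} otherwise. Let $\theta\colon\R\to\R$ be the increasing piecewise linear homeomorphism with $\theta(0)=0$ that has slope $1$ on the near intervals and slope $\delta>0$ on the far intervals. Let $\Theta$ apply $\theta$ to every coordinate of $\R^d$. Fix a unit vector $v$ with positive coordinates whose pairwise ratios are irrational. We will take $\delta$ small in terms of $L$ and $v$.

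The homeomorphism $\Theta$ is isotopic to the identity. Hence $u_\sigma\circ\Theta$, restricted to $\config(n,L)$, pulls the top class back to the nonzero class $\omega_\sigma$. It is therefore onto, and in particular takes the value $(v,\dots,v)$. So there is $x\in\config(n,L)$ such that, for each cycle of $\sigma$, the points $\Theta(x_i)$ of that cycle lie on a line parallel to $v$.

Since $\theta$ is increasing, the points $x_i$ of a cycle form a chain that increases in every coordinate. The sum of the coordinates grows by at least $1$ at each step. In particular, $k_1\le dL+1$.

Fix a cycle and two coordinate indices $a\ne b$. Let $y,y'$ be points of this cycle whose $a$th and $b$th coordinates are all far, and write $\Theta(y)-\Theta(y')=\lambda v$. The value of $\theta$ at a far point of $[0,L]$ lies in $\Z+\frac12+[0,\delta L]$. So $\lambda v_a$ and $\lambda v_b$ are within $\delta L$ of integers $p$ and $q$ of absolute value at most $L$, and
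\[
|v_bp-v_aq|\le2\delta L .
\]
There are only finitely many such pairs $(p,q)$, so for small $\delta$ irrationality forces $p=q=0$. Then $|\lambda|\le\delta L/v_a<1$. It follows that no whole near interval lies between corresponding coordinates of $y$ and $y'$. Every coordinate of $y-y'$ is therefore less than $h+1$ in absolute value.

By the chain property, the cycle has at most $d(h+1)+1\le2dh$ points whose $a$th and $b$th coordinates are far. Summing over pairs $\{a,b\}$, at most $d^3h$ points of any cycle have two or more far coordinates.

The points of $[0,L]^d$ with at most one far coordinate are covered by at most $d(L/h+2)^{d-1}$ boxes of dimensions $1\times\dots\times1\times L$. Each box holds $O(L)$ of the $x_i$. We conclude that
\begin{equation}\label{eq:grid}
\sum_{i=1}^m\max(k_i-d^3h,\,0)\lesssim L\,(L/h+2)^{d-1}\qquad\text{for every integer }h\ge2 .
\end{equation}
If $k_i\ge4d^3$, take $h=\lfloor k_i/(2d^3)\rfloor$. The left side of \eqref{eq:grid} is at least $ik_i/2$. Since $h\asymp k_i\lesssim L$, the right side is $\lesssim L^d/k_i^{d-1}$. Hence $ik_i^d\lesssim L^d$. If $k_i<4d^3$, the same conclusion follows from $i\le n\lesssim L^d$, which holds because $\config(n,L)$ is nonempty.
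\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:birth}]
Parts (2) and (3) are Lemmas~\ref{lem:pack}, \ref{lem:bend}, and~\ref{lem:ride}. For (1), choose $\sigma$ with all $k_i\le\lceil n/m\rceil\le2n/m$. Then $W_\sigma$ is essential once $L\ge8n/m^{1-1/d}$. Conversely, if $e(n,m,L)>0$, then Lemma~\ref{lem:bend} applies to some $\sigma$ with $m$ cycles, and
\[
n=\sum_{i=1}^mk_i\lesssim L\sum_{i=1}^m i^{-1/d}\le2L\,m^{1-1/d}.\qedhere
\]
\end{proof}

\section{The phase portrait in the thermodynamic limit}\label{sec:phases}

We first show that the limit exists, by the usual method of filling a large box with small ones \cite{Ruelle}. The right normalization is
\[
\tilde e(n,m,L)=\frac{m!}{n!}\,e(n,m,L).
\]

\begin{lemma}\label{lem:super}
Suppose that cubes of sides $L_1+1,\dots,L_q+1$ can be packed, parallel to the axes, in a cube of side $L+1$. If $n=\sum n_a$ and $m=\sum m_a$, then
\[
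\tilde e(n,m,L)\ge\prod_{a=1}^q\tilde e(n_a,m_a,L_a).
\]
\end{lemma}

\begin{proof}
Order permutations lexicographically by $(\sigma(1),\sigma(2),\dots)$. The \emph{leading permutation} of a nonzero class is the largest $\sigma$ for which $W_\sigma$ has a nonzero coefficient. The dimension of a subspace equals the number of leading permutations of its nonzero elements.

Distribute the labels among the small cubes, in one of $n!/\prod n_a!$ ways, and choose a nonzero essential class in each cube. The product is an essential class in the large cube. Its leading permutation is the union of the leading permutations of the factors, because these act on disjoint sets. A given permutation arises in this way at most $m!/\prod m_a!$ times, since the choices are determined by the assignment of its cycles to the cubes. Hence
\[
e(n,m,L)\ge\frac{n!}{\prod n_a!}\cdot\frac{\prod m_a!}{m!}\cdot\prod e(n_a,m_a,L_a).\qedhere
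\]
\end{proof}

Fix $0<\mu<1$. It is convenient to use the volume per ball, $v=1/\rho$. Let $v_s$ be the infimum of those $v$ for which some sequence tending to $(1/v,\mu)$ has $e>0$ at every term. Theorem~\ref{thm:birth}(1) gives $v_s\asymp\mu^{1-d}$.

\begin{lemma}\label{lem:limit}
There is a continuous nondecreasing function $\varphi\colon(v_s,\infty)\to\R$ such that $\frac1n\log\tilde e\to\varphi(v)$ along every sequence tending to $(1/v,\mu)$.
\end{lemma}

\begin{proof}
Let $\varphi(v)$ be the supremum of $\limsup\frac1n\log\tilde e$ over all sequences tending to $(1/v,\mu)$. It is at most $\log2$, because $\frac{m!}{n!}\stirling nm$ is the sum of $1/(k_1\cdots k_m)$ over the compositions of $n$ into $m$ parts.

Put $\kappa=\lceil2/\mu\rceil$, and let $0<\eps<1$ and $0\le\theta\le1$. For $a=1,2$, take a triple $(n_a,m_a,L_a)$ with $e>0$ and with $m_a/n_a$ sufficiently close to $\mu$, in terms of $\eps$ and $\mu$. Write
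\[
w_a=(L_a+1)^d/n_a,\qquad \varphi_a=\tfrac1{n_a}\log\tilde e(n_a,m_a,L_a).
\]
We claim that if $v>\theta w_1+(1-\theta)w_2+\eps(\kappa+1)^d$, then every sequence tending to $(1/v,\mu)$ satisfies
\begin{equation}\label{eq:fill}
\liminf\tfrac1n\log\tilde e\ge(1-\eps)\bigl(\theta\varphi_1+(1-\theta)\varphi_2\bigr)-\eps\log\kappa .
\end{equation}
To see this, use $\lfloor(1-\eps)\theta n/n_1\rfloor$ copies of the first triple and $\lfloor(1-\eps)(1-\theta)n/n_2\rfloor$ copies of the second. This leaves $n'=(\eps+o(1))n$ balls and $m'$ cycles, with $m'/n'$ close to $\mu$. In particular $m'\le n'\le\kappa m'$, so $n'$ is a sum of $m'$ positive integers $k\le\kappa$. For each of these use the triple $(k,1,\kappa)$. Its cube holds every wheel on $k$ balls, so it has $\tilde e=1/k$. The cubes used have three fixed sizes, and their total volume is less than $L^d$ by a positive proportion. For large $n$ they therefore fit in three parallel slabs. Lemma~\ref{lem:super} gives \eqref{eq:fill}.

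Taking $\theta=1$ shows that $\varphi(v)>-\infty$ for $v>v_s$. Now let $v_1,v_2>v_s$. Choose the two triples far along sequences that nearly attain $\varphi(v_1)$ and $\varphi(v_2)$, and let $\eps\to0$. We obtain
\begin{equation}\label{eq:concave}
\liminf\tfrac1n\log\tilde e\ge\theta\varphi(v_1)+(1-\theta)\varphi(v_2)
\qquad\text{if } v>\theta v_1+(1-\theta)v_2 ,
\end{equation}
for every sequence tending to $(1/v,\mu)$.

Take $v_2=v$, take $v_1\in(v_s,v)$, and let $\theta\to0$. This shows that the limit exists and equals $\varphi(v)$. The case $\theta=1$ shows that $\varphi$ is nondecreasing. Finally, fix $v_1$ and let $v$ and $v_2$ approach a common point greater than $v_1$. Then we may let $\theta\to0$ in \eqref{eq:concave}, which rules out a jump at that point.
\end{proof}

It remains to compare with $\Conf(n)$. For this we need the cycle lengths of a typical permutation with $m$ cycles.

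\begin{proof}[Proof of Theorem \ref{thm:phases}]
Put $\rho_s=1/v_s$. Then $\rho_s\asymp\mu^{d-1}$, and (3) holds by definition.

For $0<z<1$, let $\ell(z)=-\log(1-z)$, and let $X$ be a random variable with $\Pr(X=k)=z^k/(k\,\ell(z))$ for $k\ge1$. Its mean $z/((1-z)\ell(z))$ increases from $1$ to $\infty$. Let $z$ be the parameter at which the mean is $1/\mu$. Considering the limits $z\to0$ and $z\to1$ gives
\begin{equation}\label{eq:z}
1-z\asymp\mu/\log(1+1/\mu).
\end{equation}
Along a sequence tending to $(\rho,\mu)$, let $z_n\to z$ be the parameter at which the mean is $n/m$. Let $X_1,\dots,X_m$ be independent with parameter $z_n$, and let $\mathcal S$ be the event $\sum X_i=n$. Then
\[
\frac{m!}{n!}\stirling nm=\sum_{k_1+\dots+k_m=n}\frac1{k_1\cdots k_m}=\ell(z_n)^m z_n^{-n}\Pr(\mathcal S).
\]
Conditioned on $\mathcal S$, the $X_i$ are distributed as the cycle lengths, in random order, of a uniform permutation with $m$ cycles. By the local central limit theorem, $\Pr(\mathcal S)$ is of order $n^{-1/2}$. So for $\rho<\rho_s$ the limit in the theorem exists and equals
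\[
f(\rho,\mu)=\varphi(1/\rho)-\mu\log\ell(z)+\log z .
\]
This function is continuous, nonincreasing, and at most $0$. Let $\rho_g$ be the supremum of the densities at which it vanishes. By \eqref{eq:z}, it remains to show that $\rho_g\asymp(1-z)^{d-1}$.

For the lower bound, note that
\[
\mu\,\mathbb E X^d=(1-z)\sum_{k\ge1}k^{d-1}z^{k-1}\le(d-1)!\,(1-z)^{1-d}.
\]
By Chebyshev's inequality, $\sum X_i^d\le2(d-1)!\,(1-z)^{1-d}n$ except with probability $O(1/n)$. After conditioning on $\mathcal S$, the exceptional probability is $O(n^{-1/2})$. So if $\rho<c(1-z)^{d-1}$, Lemma~\ref{lem:pack} shows that a proportion $1-o(1)$ of the classes $W_\sigma$ are essential. Hence $\rho_g\ge c(1-z)^{d-1}$.

For the upper bound, let $t=\lfloor1/(1-z)\rfloor$. Then
\[
\mu\Pr(X\ge t)=(1-z)\sum_{k\ge t}\frac{z^{k-1}}k\ge\frac{1-z}{32}.
\]
Indeed, for $t=1$ the first term of the sum suffices. For $t\ge2$ we have $z\ge1/2$, so $z^{k-1}\ge1/16$ for $t\le k\le2t$. By Hoeffding's inequality, at least $(1-z)n/64$ of the $X_i$ are at least $t$, except with exponentially small probability. This remains true after conditioning on $\mathcal S$. Thus all but an exponentially small proportion of the permutations with $m$ cycles satisfy
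\[
\|\sigma\|^d\gtrsim(1-z)^{1-d}\,n .
\]
If $\rho>C(1-z)^{d-1}$, then by Lemma~\ref{lem:bend} all essential classes lie in the span of the exceptional $W_\sigma$. So $f(\rho,\mu)<0$ if also $\rho<\rho_s$. Hence $\rho_g\le C(1-z)^{d-1}$.
\end{proof}

\section{Finite bars}\label{sec:short}

In this section $d=2$, and we may assume $n\ge2$. We fix $\eps>0$, and all constants may depend on $\eps$.

\subsection{Proof overview of Theorem~\ref{thm:short}}

We factor the inclusion $\config(n,L)\to\config(n,L')$, up to homotopy, through spaces of points whose homology can be computed. Write points of the plane as $(t,s)$.

\begin{definition}
Let $Y(\Lambda)\subseteq\Conf(n)$ consist of the configurations with $\sum k^2\le\Lambda$, where the sum is over all vertical lines and $k$ is the number of points on the line.
\end{definition}

Lemma~\ref{lem:Y} below shows that the inessential homology of $Y(\Lambda)$ dies in $Y(2\Lambda)$. In a strip one passes from such a space of points to a space of disks by stretching horizontally \cite{AKM}, but a box has no room for this. We make room by changing coordinates, so that one horizontal line becomes a curve that nearly fills the box.

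Choose $0<\alpha<1$ with $2/(1+\alpha)<1+\eps$. The \emph{Grushin plane} $\G$ is $\R^2$ with the length metric defined by $ds^2+|s|^{-2\alpha}dt^2$. We use the following result.

\begin{theorem}[Romney and Vellis \cite{RV}]\label{thm:RV}
For $0\le\alpha<1$, the Grushin plane is bi-Lipschitz homeomorphic to the Euclidean plane.
\end{theorem}

Translations in $t$ are isometries of $\G$, and the map $\delta_\lambda(t,s)=(\lambda^{1+\alpha}t,\lambda s)$ multiplies distances by $\lambda$. So the distance from $(t,s)$ to the origin is comparable to $|s|+|t|^{1/(1+\alpha)}$. On the line $s=0$, distance is a constant multiple of $|t-t'|^{1/(1+\alpha)}$. The coordinate $s$ is $1$-Lipschitz.

Call two points \emph{separated} if
\[
|s-s'|>1\qquad\text{or}\qquad|t-t'|\ge(1+\max(|s|,|s'|))^\alpha .
\]
Separated points are at distance at least $1/2$, since a shorter path from $(t,s)$ stays at heights of absolute value less than $|s|+1/2$. Points that are not separated are at distance less than $4$, by a path that crosses horizontally at a height of absolute value $1+\max(|s|,|s'|)$.

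Lemma~\ref{lem:spread} moves every configuration of disks into $\G$ with $\sum|s_i|\lesssim L^{2+2\eps}$. This places it in a space $Y(\Lambda)$. In the other direction, any configuration in $Y(2\Lambda)$ can be separated by stretching in $t$ to a total length $O(\Lambda)$. In $\G$ this length corresponds to a distance of only $O(\Lambda^{1/(1+\alpha)})$.

\subsection{Technical lemmas for Theorem~\ref{thm:short}}

The first lemma rests on a decomposition analogous to the one that Alpert and Manin \cite{AM} found for the strip.

\begin{lemma}\label{lem:Y}
A homology class of $Y(\Lambda)$ that vanishes in $\Conf(n)$ also vanishes in $Y(2\Lambda)$.
\end{lemma}

\begin{proof}
Let $\pi\colon\Conf(n)\to\R^n$ record the $t$-coordinates. Then $Y(\Lambda)=\pi^{-1}(U_\Lambda)$ for an open set $U_\Lambda\subseteq\R^n$.

For a permutation $\sigma$ with $m(\sigma)$ cycles, let $\Delta_\sigma\subseteq\R^n$ be the subspace on which the coordinates are constant on each cycle. Let $N_\sigma$ be the preimage under $u_\sigma$ of the point all of whose entries are the upward direction. This is a closed cooriented submanifold of $\Conf(n)$ of codimension $n-m(\sigma)$. It is dual to $\pm\omega_\sigma$, and $\pi(N_\sigma)\subseteq\Delta_\sigma$. Pulling back from $\Delta_\sigma$ to $N_\sigma$ and then applying the Gysin map gives a morphism in the derived category of sheaves on $\R^n$,
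\[
\bigoplus_\sigma\F_{\Delta_\sigma}[m(\sigma)-n]\longrightarrow R\pi_*\F .
\]

We check that it is an isomorphism on stalks. Let $t\in\R^n$, and group the labels into blocks $B$ on which $t$ is constant. The preimage of a small cube around $t$ is homeomorphic to $\prod_B\Conf(|B|)$. Its cohomology has a basis consisting of the $\omega_\sigma$ for which every cycle lies in a block, that is, for which $t\in\Delta_\sigma$. Up to sign, these are exactly the images of the generators on the left.

We therefore have an isomorphism
\[
H^i(\pi^{-1}U)\cong\bigoplus_\sigma H^{i-n+m(\sigma)}(U\cap\Delta_\sigma),
\]
natural for inclusions of open sets $U\subseteq\R^n$. For $U=\R^n$, the right side consists of the constant functions.

Next we show that the inclusion $U_\Lambda\cap\Delta_\sigma\to U_{2\Lambda}\cap\Delta_\sigma$ is null-homotopic. Given a point of the domain, let $T$ be its largest coordinate. For $i=1,\dots,m(\sigma)$ in turn, slide the common coordinate of the $i$th cycle linearly to $T+i$. At each moment, the partition into equal coordinates comes from a refinement of the initial partition by merging at most two blocks. Refining does not increase $\sum k^2$, and merging two blocks at most doubles it. At the end, slide $T$ to $0$.

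It follows that every cohomology class of $Y(2\Lambda)$ agrees on $Y(\Lambda)$ with a class from $\Conf(n)$. Since we work over a field, the lemma follows by duality.
\end{proof}

\begin{lemma}\label{lem:spread}
There is a constant $K$ with the following property. For every $L\ge1$ there are a number $R$ with $L\le R\le KL^{1+\eps}$, a $K$-bi-Lipschitz homeomorphism $F\colon\R^2\to\G$, and an increasing piecewise linear homeomorphism $w\colon\R\to\R$ with all slopes at least $1$, such that, writing $V=w\times w$:
\begin{enumerate}
\item $V([0,L]^2)\subseteq[0,R]^2$, and $F([0,R]^2)$ lies within $KR$ of the origin;
\item for every $x\in\config(n,L)$, the points $(t_i,s_i)=FV(x_i)$ satisfy
\[
\sum_i(1+|s_i|)\le KR^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\colon\G\to\R^2$ be a bi-Lipschitz homeomorphism, and let $\Gamma$ be the image of the line $s=0$. By the formula for distance on that line, there is $c_0>0$ such that, for all $r>0$ and $0<\delta<1$, any disk of radius $r$ centered on $\Gamma$ contains at least $c_0\delta^{-(1+\alpha)}$ points of $\Gamma$ that are pairwise at least $\delta r$ apart. Since $1<2/(1+\alpha)<1+\eps$, we can fix integers $p\ge2$ and $b>30$ with
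\[
2p<b\le p^{1+\eps}\qquad\text{and}\qquad p^2\le c_0(b/30)^{1+\alpha}.
\]
All squares below are parallel to the axes. The \emph{standard children} of $[0,r]^2$ are the $p^2$ products of two intervals of the form $[(2i+1)r/b,\,(2i+2)r/b]$ with $0\le i<p$. Standard children of other squares are defined by translation. Call a square of side $r$ \emph{good} if its center is within $r/10$ of $\Gamma$.

Let $Q$ be a good square of side $r$. There are $p^2$ points of $\Gamma$ within $r/5$ of its center that are pairwise at least $3r/b$ apart. Round them to the square lattice of mesh $r/(10b)$ based at the center of $Q$. The squares of side $r/b$ centered at the rounded points are good, pairwise disjoint, and contained in the interior of $Q$.

Any two families of $p^2$ disjoint congruent squares in the interior of $Q$ are related by a piecewise linear homeomorphism of $Q$ that fixes $\partial Q$ and restricts to a translation on each square. Choose such a homeomorphism taking the standard children to the new squares. Because of the rounding, finitely many homeomorphisms suffice for all $Q$, up to translation and scaling.

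Let $J$ be least with $p^J\ge L+1$, and put $R=b^J$. Then $L\le R\le(p(L+1))^{1+\eps}$. Translate the plane so that $[0,R]^2$ becomes good, and apply the homeomorphism just described. Repeat inside each of the new squares, for $J$ generations in all.

The result is a homeomorphism $g$ of $\R^2$. It is bi-Lipschitz with a constant independent of $J$, because the homeomorphism applied to a square is a translation on each child, so that only one generation distorts any given point. It takes each standard square of generation $J$ to a good square of side $1$. The lower left corners of those standard squares are the points $(c_i,c_{i'})$, for certain integers
\[
0<c_0<c_1<\dots<c_{p^J-1}<R .
\]
Let $F=E^{-1}g$, followed by the translation in $t$ that gives $F(c_0,c_0)$ the $t$-coordinate $0$. Every point $F(c_i,c_{i'})$ has bounded $s$-coordinate. Put $w(i)=c_i$, interpolate linearly, and extend with slope $1$. This gives (1).

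For (2), let $\gamma_i=c_{i+1}-c_i\ge1$. The square $[i,i+1]\times[i',i'+1]$ contains at most four points of $x$. Each is taken by $V$ to within $\gamma_i+\gamma_{i'}$ of $(c_i,c_{i'})$, so its image in $\G$ has $1+|s|\lesssim\gamma_i+\gamma_{i'}$. The total is $\lesssim p^J\sum_i\gamma_i\le R^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:short}}

Let $K,R,F,V$ be as in Lemma~\ref{lem:spread}. For $A\ge1$, let $M(A)$ be the space of configurations $(t_i,s_i)_{i=1}^n$ such that $|s_i-s_j|>1$ whenever $i\ne j$ and $t_i=t_j$, and such that
\[
\sum_i(1+|s_i|)\le AR^2,\qquad\max_i|s_i|\le AR .
\]
Let $Z(A)\subseteq M(A)$ consist of the configurations that are pairwise separated and have $\max_i|t_i|\le AR^2$.

\medskip
\noindent{\bf Step 1: from disks to points.} Apply $q=\delta_{5K}\circ F\circ V$ to each center. The resulting points are at distance at least $5$ in $\G$, so they are separated. By Lemma~\ref{lem:spread}, $q$ maps $\config(n,L)$ into $Z(A)$ for a constant $A$, which we now fix. If $k$ points on a vertical line have gaps greater than $1$, they contribute at least $k^2/4$ to $\sum(1+|s_i|)$. Hence
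\[
Z(A)\subseteq Y(\Lambda),\qquad\text{where }\Lambda=4AR^2 .
\]

\medskip
\noindent{\bf Step 2: choosing heights.} We construct a map $P\colon Y(2\Lambda)\to M(8A)$ that preserves the $t$-coordinates and the order of the points on each vertical line.

Given $z\in Y(2\Lambda)$, assign the heights $0,2,\dots,2(k-1)$, in order, to the $k$ points on each vertical line. The resulting vector $h^z$ satisfies $\sum(1+h_i^z)=\sum k^2\le8AR^2$ and $0\le h_i^z\le2\sqrt{2\Lambda}\le8AR$. If $z'$ is close enough to $z$, then two points on a common vertical line in $z'$ are also on a common vertical line in $z$, in the same order.

Average the vectors $h^z$ by a partition of unity subordinate to these neighborhoods, and use the average as the new $s$-coordinates. The two bounds are preserved by averaging, and so are the ordered gaps of at least $2$. This defines $P$.

\medskip
\noindent{\bf Step 3: stretching.} We construct $\Phi\colon M(8A)\to Z(8A)$. The function
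\[
\eta=\min_{i<j}\bigl(|t_i-t_j|+\max(|s_i-s_j|-1,\,0)\bigr)
\]
is continuous and positive on $M(8A)$. Let $\chi(u)=\max(-1,\min(u,1))$, and define
\[
\hat t_i=\sum_{j}(1+|s_j|)\,\chi\!\left(\frac{t_i-t_j}{\eta}\right),\qquad\Phi(t,s)=(\hat t,s).
\]
Then $|\hat t_i|\le8AR^2$, and $t_i\ge t_j$ implies $\hat t_i\ge\hat t_j$. Suppose that $i\ne j$ and $|s_i-s_j|\le1$. Then $|t_i-t_j|\ge\eta$, and we may assume $t_i>t_j$. Every summand of $\hat t_i-\hat t_j$ is nonnegative, and those indexed by $i$ and $j$ give
\[
\hat t_i-\hat t_j\ge2+|s_i|+|s_j| .
\]
So $\Phi(t,s)$ is pairwise separated.

\medskip
\noindent{\bf Step 4: a homotopy.} We claim that $\Phi P$, restricted to $Z(A)$, is homotopic to the inclusion $Z(A)\to Z(9A)$.

First move $(t,s)$ linearly to $(t+\hat t,s)$, and then linearly to $(\hat t,s)$. The vectors $t$ and $\hat t$ are ordered in the same way, and each separates every pair with $|s_i-s_j|\le1$. So both moves stay in $Z(9A)$. Next, the segment from $(t,s)$ to $P(t,s)$ stays in $M(8A)$, because $P$ preserves the order on vertical lines and the bounds defining $M(8A)$ are convex. Applying $\Phi$ to this segment completes the homotopy.

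\medskip
\noindent{\bf Step 5: back to disks.} Points of configurations in $Z(9A)$ lie within $O(R^{2/(1+\alpha)})=O(R^{1+\eps})$ of the origin of $\G$. Let $T$ be the dilation of $\R^2$ by $2K^2$, followed by a translation. For a suitable translation and some $L'=O(R^{1+\eps})$ with $L'\ge L$, the map $TF^{-1}$ sends $Z(9A)$ into $\config(n,L')$.

The composite $TF^{-1}q$ is homotopic to the inclusion $\config(n,L)\to\config(n,L')$. To see this, consider $TF^{-1}\delta_\lambda FV$ as $\lambda$ decreases from $5K$ to $1$. These maps do not decrease distances, and they take values in $[0,L']^2$ if the translation and $L'$ are chosen to accommodate a ball of radius $O(R^{1+\eps})$ in $\G$. At $\lambda=1$ we reach $TV$, which acts on each coordinate by an increasing function with slopes at least $1$. The straight-line homotopy from $TV$ to the identity therefore does not decrease distances either, and it stays in $[0,L']^2$.

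\medskip
Now let $\xi\in H_j[\config(n,L)]$ vanish in $\Conf(n)$. Since $q$ is induced by a homeomorphism of the plane, $q_*\xi$ also vanishes in $\Conf(n)$. By Step~1 and Lemma~\ref{lem:Y}, it vanishes in $Y(2\Lambda)$. Hence $(\Phi P)_*q_*\xi=0$, and by Step~4 the class $q_*\xi$ vanishes in $Z(9A)$. By Step~5, $\xi$ vanishes in $\config(n,L')$, and therefore in every larger box. Finally, $L'=O(L^{(1+\eps)^2})$, and $\eps$ was arbitrary. \qed

\section{Comments}\label{sec:comments}

\begin{enumerate}
\item Theorems~\ref{thm:birth} and~\ref{thm:short} are stable under changing $L$ by a constant factor. They therefore hold, with other constants, for the dilates of any convex container and for hard cubes in place of balls. In particular, essential classes for hard squares on a $p\times p$ board satisfy $j\le n-cn^2/p^2$. We make no claim about the conjecture of \cite{ABKMS} for inessential classes.

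\item For $\rho<\rho_s$, Theorem~\ref{thm:phases} gives $e(n,m,L)=n^{n-m}\exp(O(n))$, which is a lower bound for the Betti number of $\config(n,L)$. Our methods do not count the short bars, so they give no upper bound for that Betti number. In particular, they do not settle the question from \cite{BBK,AKM} of when $\config(n,L)$ is connected.

\item We do not know whether $C_\eps L^{1+\eps}$ can be replaced by $CL$ in Theorem~\ref{thm:short}, as it can in the strip \cite{AM}. Our proof would at least need the exponent $\alpha=1$, for which Theorem~\ref{thm:RV} fails. We also do not know whether Theorems~\ref{thm:birth}(3) and~\ref{thm:short} hold for $d\ge3$.

\item We have determined $\rho_g$ and $\rho_s$ only up to constant factors. It would be interesting to know whether $\rho_s(\mu)/\mu^{d-1}$ converges as $\mu\to0$. This would be a Weyl law for hard spheres, analogous to the asymptotics of the widths studied in \cite{Guth}.
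\end{enumerate}

\end{document}
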